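\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Rinf}{\mathbb R_\infty}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\bG}{\mathbf{Gr}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmS}{Theorem \ref{t:stiefel}}
\newtheorem*{thmM}{Theorem \ref{t:murphy}}
\newtheorem*{thmC}{Theorem \ref{t:closed}}
\newtheorem*{thmO}{Theorem \ref{t:open}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine which Grassmannians are faithfully tropicalized by their Pl\"ucker coordinates. In residue characteristic zero, the map from the Berkovich Grassmannian to the tropical Grassmannian $\Gr(d,n)$ has a continuous section if and only if $(d-2)(n-d-2)\le1$. Over the tropical torus the threshold is $3$ instead, with the single case $(4,8)$ left undecided. We also show that the finite part of the Stiefel image carries a canonical continuous section for all $d$ and $n$, although realization spaces of transversal matroids satisfy Murphy's law.
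\end{abstract}

\title{Generic lifts of tropical linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $d<n$ be positive integers. Fink and Rinc\'on \cite{FR} studied the tropical Stiefel map, which sends a tropical $d\times n$ matrix $A$ to its vector $\pi(A)$ of tropical maximal minors. The associated \emph{Stiefel tropical linear space} $L(A)$ comes with a preferred realization, namely the row space of a generic lift of $A$. One of their motivations was to measure how far this construction falls short of the whole tropical Grassmannian $\Gr(d,n)$. In this paper we ask whether any construction can do better: can one realize all realizable tropical linear spaces at once, continuously?

In precise terms, we ask for a continuous section of the tropicalization map
\[\trop:\bG(d,n)^\an\longrightarrow\Gr(d,n)\]
from the Berkovich Grassmannian. Cueto, H\"abich and Werner call a tropicalization with such a section \emph{faithful}, and they constructed a section for $d=2$ \cite{CHW}. Draisma and Postinghel gave a second proof using torus actions \cite{DP}. Gubler, Rabinoff and Werner constructed a section for any subvariety of a torus over the locus of tropical multiplicity one \cite{GRW1}, and showed by example that it can be discontinuous between torus orbits \cite{GRW2}. To our knowledge the question has remained open for every Grassmannian with $3\le d\le n-3$. We answer it in Section \ref{s:closed}, working in residue characteristic zero.

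\begin{thmC}
The map $\bG(d,n)^\an\to\Gr(d,n)$ has a continuous section if and only if $(d-2)(n-d-2)\le1$.
\end{thmC}

So the theorem of \cite{CHW} extends to exactly one further Grassmannian, $\bG(3,6)$. The obstruction here comes from infinite Pl\"ucker coordinates, and one might hope to avoid it by passing to the part $\Gr^\circ(d,n)$ where all coordinates are finite. In Section \ref{s:open} we find a second obstruction, a monodromy exchanging two conjugate realizations of a matroid.

\begin{thmO}
Suppose $(d,n)\ne(4,8)$. There is a continuous section over $\Gr^\circ(d,n)$ if and only if $(d-2)(n-d-2)\le3$.
\end{thmO}

The existence half of this theorem rests on the computer-assisted work of Corey and Luber \cite{CL}. We have not decided the case $(4,8)$.

The Stiefel image behaves differently. A generic lift of $A$ defines a point $\eta_A$ of $\bG(d,n)^\an$, and in Section \ref{s:stiefel} we prove the following.

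\begin{thmS}
The point $\eta_A$ depends only on $L(A)$. The map $\pi(A)\mapsto\eta_A$ is a continuous section over the part of the Stiefel image lying in $\Gr^\circ(d,n)$.
\end{thmS}

This is not a case of multiplicity one. Transversal matroids are realized simply by filling a matrix generically, but their other realizations turn out to be as complicated as those of arbitrary matroids.

\begin{thmM}
Let $Z$ be an affine scheme of finite type over $\mathbb Q$, let $k$ be an algebraically closed field of characteristic zero, and let $z\in Z(k)$. There is a transversal matroid $M$ and an open subscheme of its stratum $\bG_M$ over $k$ with a smooth morphism to $Z_k$ whose image contains $z$.
\end{thmM}

In particular, initial degenerations of Grassmannians at Stiefel tropical linear spaces can have arbitrarily many components. This is the subject of Section \ref{s:murphy}.

\subsection{Conventions}
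The field $K$ is algebraically closed and complete for a possibly trivial valuation $\val:K\to\Rinf=\R\cup\{\infty\}$. Its residue field $k$ has characteristic zero. Tropical addition is minimum. Boldface denotes classical Grassmannians, and a superscript $\circ$ denotes the locus where all Pl\"ucker coordinates are nonzero, or finite in the tropical case. We write $J+j$ for $J\cup\{j\}$.

\section{Tropical and analytic background}
In this section we fix notation and state the results that we use from the literature.

\subsection{The Berkovich Grassmannian}
Let $R\subseteq K[x_{ij}]$ be the algebra generated by the maximal minors $P_J$ of a $d\times n$ matrix of indeterminates, graded by $\deg P_J=1$. A point $x$ of $\bG(d,n)^\an$ is represented by a matrix of rank $d$ over a valued extension of $K$. It is determined by the valuations $v_x(f)\in\Rinf$ of the homogeneous $f\in R$, normalized so that $\min_Jv_x(P_J)=0$. The topology is the weakest making each function $x\mapsto v_x(f)$ continuous, and is compact Hausdorff. We have $\trop(x)=(v_x(P_J))_J$. The \emph{underlying matroid} of $p\in\Gr(d,n)$ has as its bases the sets $J$ with $p_J<\infty$.

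The map $\trop$ is proper, and so is its restriction over $\Gr^\circ(d,n)$. In either setting, a closed subset mapping bijectively onto the target is therefore the image of a continuous section.

Call a point $x$ over $\Gr^\circ(d,n)$ \emph{generic} if there are $d(n-d)$ Laurent monomials $f_i$ of degree zero in the $P_J$ on which $x$ is a monomial valuation, that is,
\[v_x\Big(\sum_m c_m\prod_i f_i^{m_i}\Big)=\min_m\Big(\val c_m+\sum_i m_iv_x(f_i)\Big).\]
The set $S(d,n)$ of generic points is the tropical skeleton of \cite{GRW2}. It is preserved by the duality $\bG(d,n)\cong\bG(n-d,n)$.

\begin{proposition}[\cite{BPR,GRW1,GRW2}]\label{p:skeleton}
The set $S(d,n)$ is closed in $\bG^\circ(d,n)^\an$. Its points over $p$ form the Shilov boundary of $\trop^{-1}(p)$. Reduction maps them onto the set of generic points of the irreducible components of the initial degeneration $\ini_p\bG^\circ(d,n)$, bijectively if the latter is reduced.
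\end{proposition}

\begin{theorem}\label{t:known}\
\begin{enumerate}
\item[(a)] {\rm\cite{CHW}} There is a continuous section over $\Gr(2,n)$. It picks out the unique Shilov boundary point of each fiber.
\item[(b)] {\rm\cite{Corey}} All initial degenerations of $\bG^\circ(3,6)$ are smooth and irreducible.
\item[(c)] {\rm\cite{CL}} All initial degenerations of $\bG^\circ(3,8)$ are smooth. They are irreducible, except over the relative interiors of the cones containing the corank vectors of MacLane matroids, where they have two components.
\end{enumerate}
\end{theorem}

\subsection{The Stiefel image}
A \emph{matching} is a set $\{(1,j_1),\dots,(d,j_d)\}$ with distinct $j_i$. Let $A=(a_{ij})\in\Rinf^{d\times n}$ be a matrix whose support, the set of its finite entries, contains a matching. Then $\pi(A)_J$ is the least weight of a matching with column set $J$. We call a matching \emph{optimal} if it has finite weight and attains this minimum on its own column set.

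We need the following facts from \cite[Theorem 3.6, Corollaries 3.8 and 5.6]{FR}. If all coordinates of $\pi(A)$ are finite, then $\pi(A)$ is also attained by a matrix whose support is a \emph{support set}. Such a support has exactly $n-d+1$ entries in each row. For any $A$, the facets of the matroid subdivision induced by $\pi(A)$ are transversal matroids. We also use two theorems of Fink and Olarte.

\begin{theorem}[{\cite[Theorems 6.6 and 6.20]{FO}}]\label{t:FO}\
\begin{enumerate}
\item[(a)] Up to adding constants to rows, the matrices $A$ with a given $L(A)$ form the orbit of a fan under permutations of the rows. In particular they form a connected set modulo these operations.
\item[(b)] If all facets of the subdivision induced by a tropical Pl\"ucker vector are transversal, then it lies in the Stiefel image.
\end{enumerate}
\end{theorem}

\section{Generic lifts of Stiefel tropical linear spaces}\label{s:stiefel}
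In this section we show that the generic lift is canonical. For $A$ as above, put
\[v_A\Big(\sum_\alpha c_\alpha x^\alpha\Big)=\min_\alpha\big(\val c_\alpha+\langle A,\alpha\rangle\big),\]
where $0\cdot\infty=0$. The restriction of $v_A$ to $R$ defines a point $\eta_A$ over $\pi(A)$. It varies continuously with $A$, and does not change if we permute the rows or add constants to them.

\begin{theorem}\label{t:stiefel}
The point $\eta_A$ depends only on $L(A)$. The map $\pi(A)\mapsto\eta_A$ is a continuous section over the part of the Stiefel image lying in $\Gr^\circ(d,n)$, and there it takes values in $S(d,n)$.
\end{theorem}

The main step compares the leading monomials of an arbitrary element of $R$ with those of the minors. We identify a matching with its indicator matrix.

\begin{lemma}\label{l:span}
Let $f\in R$ be homogeneous with $v_A(f)<\infty$. Every exponent $\alpha$ attaining the minimum in $v_A(f)$ lies in the real span of the optimal matchings of $A$.
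\end{lemma}

\begin{proof}
It is enough to treat a vertex $\alpha$ of the convex hull of the minimizing exponents. Perturb the finite entries of $A$ so that they are generic and $\alpha$ is the only minimizer. A small perturbation creates no new optimal matchings.

Fix a row $i$, and temporarily replace its infinite entries by large generic numbers. Then $\alpha$ is still the only minimizer. Let $Y$ be the generic lift of the other $d-1$ rows, and $p'$ the vector of valuations of its maximal minors. Let $B_i$ be the unique $(d-1)$-set $B$ minimizing $p'_B-\sum_{j\in B}a_{ij}$. Thus
\begin{equation}\label{e:exchange}
p'_{B_i-j+l}-p'_{B_i}>a_{il}-a_{ij}\qquad(j\in B_i,\ l\notin B_i).
\end{equation}
For $j\in B_i$, let $y^j$ be the vector in the row space of $Y$ whose restriction to $B_i$ is the $j$th unit vector. By Cramer's rule, the left side of \eqref{e:exchange} is the valuation of $y^j_l$.

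Subtracting $\sum_{j\in B_i}x_{ij}y^j$ from row $i$ does not change $f$. It replaces the entries in the columns $B_i$ by zero, and by \eqref{e:exchange} it changes each other entry $x_{il}$ by terms of larger valuation. Hence, if $g$ is obtained from $f$ by setting $x_{ij}=0$ for $j\in B_i$, then $v_A(f-g)>v_A(g)$. It follows that $\alpha_{ij}=0$ for $j\in B_i$.

Doing this for every row, we find that $\alpha$ is supported on
\[\Sigma=\{(i,l):l\notin B_i,\ a_{il}<\infty\}.\]
Its row sums are equal, since $f$ is homogeneous. Taking $f$ to be a minor shows in the same way that some optimal matching is contained in $\Sigma$.

Let $\lambda_i$ be a least-weight matching of the rows other than $i$ to $B_i$. By \eqref{e:exchange}, $\lambda_i+(i,l)$ is optimal for every $(i,l)\in\Sigma$. So the span of the optimal matchings contains $e_{il}-e_{il'}$ whenever $(i,l),(i,l')\in\Sigma$. Together with one matching in $\Sigma$, these vectors span all matrices supported on $\Sigma$ with equal row sums.
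\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stiefel}]
Fix $p$, and partition the matrices with $\pi(A)=p$ according to their support and their set of optimal matchings. There are finitely many parts, each convex. If $A$ and $A'$ lie in one part, then $A'-A$ is orthogonal to all their optimal matchings. By Lemma \ref{l:span}, the piecewise linear function $v_A(f)$ has slope zero along the segment from $A$ to $A'$, unless it is identically infinite there. Thus $\eta_A$ takes finitely many values on the fiber of $\pi$. By continuity and Theorem \ref{t:FO}(a), it takes only one.

Now suppose $A$ is supported on a support set $\Sigma$, and let $B_i$ be the set of $d-1$ columns in which row $i$ is infinite. On classical matrices supported on $\Sigma$, expansion along row $i$ gives
\[P_{B_i+j}/P_{B_i+l}=\pm x_{ij}/x_{il}\qquad(j,l\notin B_i).\]
This supplies $d(n-d)$ monomials showing that $\eta_A$ is generic. It also shows that $A$, up to row constants, is a linear function of $\pi(A)$. So the vectors $\pi(A)$ with support $\Sigma$ form a closed subset of $\Gr^\circ(d,n)$ on which $\pi(A)\mapsto\eta_A$ is continuous. Finitely many such subsets cover the finite part of the Stiefel image.
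\end{proof}

\section{Realization spaces of transversal matroids}\label{s:murphy}
In this section we show that $\eta_A$ may be only one of many generic points over $\pi(A)$. For a matroid $M$, let $\bG_M$ be the locally closed subscheme of the Grassmannian over $k$ on which the nonbases of $M$ vanish and its bases are invertible.

\begin{theorem}\label{t:murphy}
Let $Z$ be an affine scheme of finite type over $\mathbb Q$, and let $z\in Z(k)$. There is a transversal matroid $M$ and an open subscheme of $\bG_M$ with a smooth morphism to $Z_k$ whose image contains $z$.
\end{theorem}

\begin{corollary}
The number of generic points over a finite vector $\pi(A)$ is unbounded as $d$, $n$ and $A$ vary.
\end{corollary}

\begin{proof}
Take $Z$ to be $m$ lines through $z$. Then $\bG_M$ has at least $m$ components. Let $A$ be $0$ on a bipartite graph presenting $M$ and $1$ elsewhere, so that $\pi(A)$ is the corank vector $q_J=d-\rank_M(J)$. If $Y$ is any realization of $M$ over $k$ and $Y'$ is a generic matrix, then the minors of $Y+tY'$ have $t$-adic valuations $q$. Hence the morphism $\ini_q\bG^\circ\to\bG_M$ forgetting the nonbasis coordinates is surjective. Now apply Proposition \ref{p:skeleton}.
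\end{proof}

\begin{proof}[Proof of Theorem \ref{t:murphy}]
We use Mn\"ev's universality theorem in the form of \cite[Theorem 5.3]{Cartwright}. It gives a rank $3$ matroid $N$ whose realization space is open in a product $Z\times\mathbb A^m$ and surjects onto $Z$. Simplifying $N$ and adding free elements, we may assume that $N$ is simple with at least five elements, at the price of knowing only that its realization space is smooth over $Z$ with $z$ in the image. Fix a realization $(h_e)$ of $N$ lying over $z$.

\emph{A configuration of points and planes.} For each circuit $C=\{e_1,\dots,e_c\}$ of $N$, where $c\in\{3,4\}$, introduce two \emph{gadgets}. A gadget consists of $c$ new points $w_1,\dots,w_c$ and the $c$ \emph{triples} $\{e_j,w_j,w_{j+1}\}$, with indices modulo $c$. Label all the points, old and new, by $[d]$. Since $N$ has at least two circuits, $d\ge13$.

Place the $h_e$ in a $3$-dimensional subspace $H$ of $k^d$. For each gadget, scale the vectors of $C$ so that $\sum_jh_{e_j}=0$, choose $w_1\in k^d$ generically, and put $w_{j+1}=w_j+h_{e_j}$. We now have a vector $h_i$ for every $i\in[d]$, and each triple spans a $2$-dimensional space containing no further point.

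The spans of two triples meet exactly in the span of their common points. For triples from different gadgets, the intersection lies in $H$, where it is $\langle h_e\rangle\cap\langle h_{e'}\rangle$. Consecutive triples of one gadget meet in their common $w_j$. Opposite triples, when $c=4$, are skew because $h_{e_1},h_{e_1}+h_{e_2},h_{e_3}$ are independent.

For each triple $I$ choose a generic $3$-dimensional space $\Pi_I$ containing its span. Put $\Pi_{\{i\}}=\langle h_i\rangle$ and $\Pi_\emptyset=0$. Let $\mathcal F$ consist of the empty set, the singletons and the triples. This family is closed under intersection, and
\begin{equation}\label{e:modular}
\dim\Pi_I=|I|,\qquad\Pi_I\cap\Pi_{I'}=\Pi_{I\cap I'}\qquad(I,I'\in\mathcal F).
\end{equation}
Let $\mathcal X$ be the scheme of all families of subspaces $(\Pi_I)_{I\in\mathcal F}$ with $\dim\Pi_I=|I|$ and $\Pi_{\{i\}}\subseteq\Pi_I$ for $i\in I$. We have constructed a point $\xi$ of $\mathcal X$.

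\emph{The matroid.} Let $M$ be the rank $d$ transversal matroid with $d$ elements of \emph{type} $I$ for each $I\in\mathcal F$, each adjacent to the rows $[d]\setminus I$. Let $\mathcal V\to\mathcal X$ be the vector bundle of matrices whose columns of type $I$ lie in $\Pi_I^\perp$. We claim that the scheme of matrices realizing $M$ is the open subscheme of $\mathcal V$ where the bases of $M$ are invertible.

Indeed, consider a realization over a local ring. Choose $d-|I|$ independent columns of type $I$ and extend them to a basis. The vanishing of the nonbases says that all columns of types $I'\supseteq I$ lie in the span of the chosen ones. This span defines $\Pi_I^\perp$, and gives a point of $\mathcal V$. Conversely, by Hall's theorem every nonbasis includes more than $d-|I|$ columns whose types contain some $I\in\mathcal F$. So its minor vanishes on $\mathcal V$.

This open subscheme meets the fiber over $\xi$. For by Rado's theorem \cite{Oxley}, the matroid of generic vectors chosen from given subspaces depends only on the dimensions of their sums. By \eqref{e:modular} these dimensions are the same for the $\Pi_I^\perp$ as for the coordinate subspaces presenting $M$.

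\emph{The local structure of $\mathcal X$.} We show that in the local ring of $\xi$, all circuits of $N$ and all triples remain dependent. Take a circuit $C$ and one of its gadgets. Choose a basis $w_j,w_{j+1},u_j$ of the space attached to the $j$th triple, and write
\[h_{e_j}=\alpha_jw_j+\beta_jw_{j+1}+\varepsilon_ju_j.\]
The $w_j$ and $u_j$ form a basis of a direct summand $W$ of rank $2c$. The other gadget gives a summand $W'$. At $\xi$ they intersect exactly in the span of $C$, because the $u$'s are generic and $d\ge3c+1$.

Consequently, the kernel of the sum map on $W\oplus W'$ is spanned by the vectors $(h_{e_j},-h_{e_j})$ with $j<c$. Indeed, these span a summand inside the kernel, and on a complement the map is injective modulo the maximal ideal, hence injective. Since $(h_{e_c},-h_{e_c})$ is also in the kernel, there is a relation $\sum_j\gamma_jh_{e_j}=0$. Its coefficients are units, as they are nonzero at $\xi$. The coefficient of $u_j$ in this relation gives $\varepsilon_j=0$, as required.

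Near $\xi$, then, a point of $\mathcal X$ consists of a realization of $N$ in a subspace $H$, the gadgets, and for each triple a $3$-dimensional space containing its span. Scale the vectors of a circuit to have sum zero, and scale the $w_j$ of a gadget to be congruent modulo $H$. Then $w_{j+1}-w_j=\lambda_jh_{e_j}$ for units $\lambda_j$. Summing shows that all $\lambda_j$ are equal, and we rescale to make them $1$. Thus a gadget amounts to a free choice of the vector $w_1$.

It follows that a neighborhood of $\xi$, which we may take to be $\mathrm{GL}_d$-stable, is smooth over the realization space of $N$. So is its preimage in the scheme of matrices realizing $M$. The resulting smooth morphism to $Z_k$ is $\mathrm{GL}_d$-invariant, so it descends to an open subscheme of $\bG_M$.
\end{proof}

\section{Sections over the tropical Grassmannian}\label{s:closed}
We now turn to the whole tropical Grassmannian, including its points with infinite coordinates.

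\begin{theorem}\label{t:closed}
The map $\bG(d,n)^\an\to\Gr(d,n)$ has a continuous section if and only if $(d-2)(n-d-2)\le1$.
\end{theorem}

Adding a loop or a coloop identifies $\bG(d,n)$ with the zero set of some Pl\"ucker coordinates in $\bG(d,n+1)$ or $\bG(d+1,n+1)$. A section for either of the latter thus restricts to one for the former. In view of duality and Theorem \ref{t:known}(a), the theorem follows from Propositions \ref{p:37} and \ref{p:36}.

\begin{proposition}\label{p:37}
There is no continuous section over $\Gr(3,7)$.
\end{proposition}

\begin{proof}
Suppose $\sigma$ is one. Let $p_J$ be $0$ for $J\subseteq[6]$ and $\infty$ otherwise. Take six rational points in the plane, no three collinear, such that the lines $12$, $34$, $56$ meet in a seventh point. Multiplying the seventh vector by a scalar of valuation $s$, in a valued extension of $K$, gives $p^s\in\Gr(3,7)$ with $p^s\to p$ as $s\to\infty$.

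In every configuration over $p^s$, the seventh vector is nonzero and lies on the three lines. Therefore the concurrency invariant
\[\det(v_1\times v_2,\ v_3\times v_4,\ v_5\times v_6)\in R\]
of the columns $v_j$ vanishes at $\sigma(p^s)$. By continuity it vanishes at $\sigma(p)$.

The same argument applies to the pairings $13,24,56$ and $14,23,56$. So $\sigma(p)$ gives six points in general position such that the line $56$ contains all three diagonal points of the quadrangle $1234$. Those points are not collinear in characteristic zero.
\end{proof}

\subsection{The generic points of $\bG(3,6)$}
By Theorem \ref{t:known}(b), there is exactly one generic point over each $p\in\Gr^\circ(3,6)$. We first describe it.

The only connected nontransversal matroid of rank $3$ on six elements is $M(K_4)$. To see this, recall that a rank $3$ matroid is transversal if it can be drawn on a triangle, otherwise freely, with its multiple points at vertices and its dependent lines along sides \cite{Brylawski}. A simple example other than $M(K_4)$ has at most three nontrivial lines, and they are not three concurrent lines. An example with five distinct points has one double point and at most two nontrivial lines. One with four distinct points is $U_{3,4}$ with at most two multiple points. All of these can be so drawn.

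By Theorem \ref{t:FO}(b), therefore, either $p=\pi(A)$, with generic point $\eta_A$, or the subdivision induced by $p$ has a facet $M(K_4)$. In the second case
\begin{equation}\label{e:K4}
p_J=\sum_{j\in J}\ell_j+c_J,
\end{equation}
where $\ell\in\R^6$, and $c_J$ is positive on the four lines of $M(K_4)$ and zero on its $16$ bases. Label the lines $124$, $235$, $136$, $456$, and consider
\[\begin{pmatrix}1&0&0&1&b&-1\\0&1&0&-1&1&c\\0&0&1&a&-1&y\end{pmatrix}\mathrm{diag}(t_1,\dots,t_6),\qquad y=\frac{1-a-c-abc+\delta}{1+b}.\]
Write $t^J=\prod_{j\in J}t_j$. The minors on the four lines are $t^J$ times $a$, $b$, $-c$ and $\delta$ respectively. Every other minor is $t^J$ times an element of $\mathbb Z[a,b,c,\delta][(1+b)^{-1}]$ with constant term $\pm1$.

For $\ell\in\R^6$ and $\mathbf c=(c_J)\in[0,\infty]^4$, give the variables $t_j$ the weights $\ell_j$ and the variables $a,b,c,\delta$ the weights $\mathbf c$. The resulting monomial valuation defines a point $\theta(\ell,\mathbf c)$ over \eqref{e:K4}. It varies continuously, since $1+b$ always has valuation zero.

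For $\mathbf c\in(0,\infty)^4$, the leading terms of the minors are signed monomials, whose ratios generate a lattice of rank $5+4=9$. So $\theta(\ell,\mathbf c)$ is generic. By closedness it is generic for all finite $\mathbf c$. Thus $S(3,6)$ is the union of the \emph{Stiefel family} of points $\eta_A$ and finitely many \emph{$K_4$ families}, one for each labelling of $M(K_4)$.

\begin{lemma}\label{l:props}
Let $x$ lie in the closure $\overline S$ of $S(3,6)$ in $\bG(3,6)^\an$.
\begin{enumerate}
\item[(a)] If $f=\sum f_\chi$ is the decomposition of a homogeneous $f\in R$ by degrees in the columns, then $v_x(f)=\min_\chi v_x(f_\chi)$.
\item[(b)] If $e$ is not a coloop of the underlying matroid of $\trop(x)$, then the point of $\bG(3,5)^\an$ obtained by deleting column $e$ is determined by $\trop(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (a) is closed, and it holds for the points $\eta_A$ and $\theta(\ell,\mathbf c)$. For (b), we claim that deletion maps $S(3,6)$ into $S(3,5)$. For $\eta_A$ this follows from Theorem \ref{t:stiefel}. For $\theta(\ell,\mathbf c)$ with $\mathbf c>0$, note that $M(K_4)\setminus e$ is connected and has two lines, so the leading terms of the remaining minors give a lattice of rank $4+2=6$. These points exhaust $S(3,6)$. By continuity, the deletion of $x$ lies in the closure of $S(3,5)$, and hence in the image of the section given by Theorem \ref{t:known}(a) and duality.
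\end{proof}

\begin{proposition}\label{p:36}
There is a continuous section over $\Gr(3,6)$.
\end{proposition}

\begin{proof}
The set $\overline S$ is compact and its image contains the dense subset $\Gr^\circ(3,6)$. It remains to show that a point $x\in\overline S$ is determined by $p=\trop(x)$. Let $M$ be the underlying matroid of $p$.

Suppose first that $M$ has a loop $e$ or a parallel pair $e,e'$. Let $f$ be homogeneous in each column. In the first case, $f$ agrees on the stratum of $M$ with a polynomial in the $P_J$ avoiding $e$. In the second, it agrees with such a polynomial times a power of the ratio of column $e$ to column $e'$, which is a ratio of two nonzero Pl\"ucker coordinates. In either case Lemma \ref{l:props}(b) shows that $p$ determines $v_x(f)$, and then part (a) shows that it determines $x$. Duality deals with coloops and series pairs.

We may thus assume that all circuits and cocircuits of $M$ have at least three elements.

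Suppose $x$ is a limit of points $\eta_{A_\nu}$ of the Stiefel family. Normalize each row of $A_\nu$ to have minimum zero, and pass to a subnet so that $A_\nu\to A$. The rows of $A_\nu$ lie in $L(A_\nu)$, so those of $A$ lie in the tropical linear space of $p$. The support of each row of $A$ therefore contains a cocircuit of $M$, and has at least three elements. Hence the support of $A$ contains a matching, and continuity gives $x=\eta_A$.

Suppose instead that $x$ is a limit of points $\theta(\ell_\nu,\mathbf c_\nu)$ of one $K_4$ family, with the vectors \eqref{e:K4} normalized to have minimum zero. The nonbases of $M$ are three-point lines, so there are at most four. Thus at least $12$ bases of $M(K_4)$ are bases of $M$. If $|\ell_\nu|\to\infty$ along a subnet, a limit of $\ell_\nu/|\ell_\nu|$ would be a nonzero functional that is nonnegative on the polytope of $M(K_4)$ and zero on $12$ of its vertices. But the facets of this polytope have $8$ or $9$ vertices. So we may pass to a limit, and $x=\theta(\ell,\mathbf c)$ with $\ell$ finite.

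The centre of the hypersimplex is interior to every copy of the polytope of $M(K_4)$. If some entry of $\mathbf c$ is zero, then $x$ is a limit of points $\theta(\ell,\mathbf c')$ with $\mathbf c'$ finite and the same entry zero. The facet containing the centre in their subdivisions is strictly larger than the polytope of $M(K_4)$. So these points belong to the Stiefel family, and $x=\eta_A$ for some $A$ as before.

If all entries of $\mathbf c$ are positive, then $M(K_4)$ is a facet for $p$. In that case $p$ is not in the Stiefel image, and it determines the labelling, $\ell$ and $\mathbf c$, hence $x$. In all the other cases $x=\eta_A$ with $\pi(A)=p$, which is determined by $p$ by Theorem \ref{t:stiefel}.
\end{proof}

\section{Sections over the tropical torus}\label{s:open}
In this section all tropical Pl\"ucker vectors are finite.

\begin{theorem}\label{t:open}
Suppose $(d,n)\ne(4,8)$. There is a continuous section over $\Gr^\circ(d,n)$ if and only if $(d-2)(n-d-2)\le3$.
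\end{theorem}

For $p\in\Gr^\circ(d,n)$ and $w\in\R^n$, define an extension $p^w$ of $p$ by a new element $h$ by
\[p^w_{J+h}=\min_{j\notin J}(p_{J+j}+w_j).\]
It lies in $\Gr^\circ(d,n+1)$: append to a realization of $p$ a combination of its columns whose coefficients are generic of valuations $w_j$.

If $\sigma$ is a section for $(d,n+1)$, deleting $h$ from $\sigma(p^0)$ gives a section for $(d,n)$. Dually, so does a section for $(d+1,n+1)$. By duality and Theorem \ref{t:closed}, it is therefore enough to construct a section for $(3,8)$ and to rule out sections for $(3,9)$ and $(4,9)$.

\subsection{Two matroids}
Let $\omega$ be a primitive cube root of unity, and take indices modulo $3$. Define $N_3$ to be the matroid of the eight complex vectors
\[x_j=(\omega^j,0,1),\quad u=(0,1,1),\quad v=(0,\omega,1),\quad a_j=(\omega^j,-1,0).\]
Define $N_4$ by appending a fourth coordinate $0$ to $x_j,u,v$ and replacing the $a_j$ by
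\[b_j=(\omega^{2j},\omega^j,0,1).\]
These are the MacLane matroid and its $\Delta$--$Y$ transform, both familiar as excluded minors for near-regular matroids \cite{HMZ}.

The semilinear map $(z_1,z_2,z_3,z_4)\mapsto(\bar z_1,\omega\bar z_2,\bar z_3,\omega^2\bar z_4)$ permutes each configuration up to scalars, where we omit $z_4$ for $N_3$. It gives an automorphism $\tau$ of each matroid:
\[x_j\mapsto x_{-j},\qquad u\leftrightarrow v,\qquad a_j\mapsto a_{-j-1},\qquad b_j\mapsto b_{-j-1}.\]
Set $B=(a_0,a_1)$ and $C=(u)$ for $N_3$, and $B=(b_0,b_1,b_2)$ and $C=(u,b_0)$ for $N_4$. Writing brackets for determinants, put
\[\varphi=\frac{[x_1x_2C]\,[x_0B]}{[x_0x_1C]\,[x_2B]}.\]
All four brackets are bases, and $\varphi$ is unchanged by rescaling the vectors.

\begin{lemma}\label{l:phi}
In every realization of $N_3$ or $N_4$ in characteristic zero, $\varphi$ is a primitive cube root of unity. Relabelling the realization by $\tau$ replaces $\varphi$ by $\varphi^{-1}$.
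\end{lemma}

\begin{proof}
The points $x_j,u,v$ span a projective plane $\Pi$, and the hyperplane spanned by $B$ meets $\Pi$ in a line avoiding them. Take this as the line at infinity.

The lines $ux_j$ and $vx_{j+1}$ are parallel. For $N_3$ they both contain $a_j$. For $N_4$, the sets $\{u,x_j,b_{j+1},b_{j+2}\}$ and $\{v,x_{j+1},b_{j+1},b_{j+2}\}$ are coplanar, so both lines contain the point where $b_{j+1}b_{j+2}$ meets $\Pi$.

Choose affine coordinates with $x_j=(\xi_j,0)$, $u=(u_1,u_2)$ and $v=(v_1,v_2)$, where $u_2v_2\ne0$. Parallelism says that
\[\xi_{j+1}-v_1=\rho\,(\xi_j-u_1),\qquad\rho=v_2/u_2.\]
So the nonzero differences $d_j=\xi_{j+1}-\xi_j$ satisfy $d_{j+1}=\rho d_j$. They sum to zero, whence $1+\rho+\rho^2=0$. Finally $\varphi=d_1/d_0=\rho$, and relabelling by $\tau$ turns this into $d_1/d_2=\rho^{-1}$.
\end{proof}

\subsection{Existence and monodromy}

\begin{proposition}
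There is a continuous section over $\Gr^\circ(3,8)$.
\end{proposition}

\begin{proof}
By Theorem \ref{t:known}(c), the map $S(3,8)\to\Gr^\circ(3,8)$ is bijective except over finitely many disjoint relatively open cones $W$, where it is two-to-one. Each $W$ consists of the vectors whose subdivision has a given copy of $N_3$ as a facet. As $N_3$ has eight lines, $W$ has dimension $7+8=15$. It is thus the interior of a maximal cone, and is open in $\Gr^\circ(3,8)$.

Fix one labelling of the copy of $N_3$ for each $W$. On the initial degenerations over $W$, Lemma \ref{l:phi} shows that $\varphi$ takes values in $\{\omega,\omega^2\}$. These degenerations are defined over $\mathbb Q$, so both values occur, one on each component. Remove from $S(3,8)$, for every $W$, the open set of points $x$ over $W$ with $v_x(\varphi-\omega^2)>0$. What remains is closed and maps bijectively onto $\Gr^\circ(3,8)$.
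\end{proof}

With a ninth element available, the choices made in this proof can no longer be made independently. The spare element plays the part of the empty square in a sliding puzzle.

\begin{proposition}
There is no continuous section over $\Gr^\circ(3,9)$ or $\Gr^\circ(4,9)$.
\end{proposition}

\begin{proof}
Let $d\in\{3,4\}$, let $E$ be the ground set of $N=N_d$, and suppose $\sigma$ is a section. The corank vector $q_J=d-\rank_N(J)$ lies in $\Gr^\circ(d,8)$, as one sees by perturbing a realization generically. It is invariant under $\tau$.

For an injection $\iota:E\to[9]$, let $h$ be the element outside its image. Transport the extensions $q^w$, for $w\in\R^E$, to $[9]$ by means of $\iota$. They form a connected set $\Gamma_\iota\subseteq\Gr^\circ(d,9)$.

At any point $x$ over $\Gamma_\iota$, the minors on the columns $\iota(E)$ reduce to those of a realization of $N$. Let $\varphi_\iota$ be the function $\varphi$ evaluated on these columns. By Lemma \ref{l:phi}, exactly one of the open conditions
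\[v_x(\varphi_\iota-\omega)>0,\qquad v_x(\varphi_\iota-\omega^2)>0\]
holds. So the residue of $\varphi_\iota$ is a constant $s(\iota)\in\{\omega,\omega^2\}$ on $\sigma(\Gamma_\iota)$. Since $\Gamma_{\iota\tau}=\Gamma_\iota$, the lemma also gives
\begin{equation}\label{e:flip}
s(\iota\tau)=s(\iota)^{-1}\ne s(\iota).
\end{equation}

Now fix $e\in E$, and let $\iota'$ agree with $\iota$ except that $\iota'(e)=h$. Take $w_e=0$ and $w_j=d+1$ for $j\ne e$. Since $0\le q\le d$, we have $q^w_{J+h}=q_{J+e}$ when $e\notin J$, and $q^w_{J+h}>0$ when $e\in J$. The corresponding point of $\Gamma_\iota$ is therefore invariant under the transposition of $\iota(e)$ and $h$, so it also belongs to $\Gamma_{\iota'}$. In the reduction of any point over it, the columns $\iota(e)$ and $h$ are parallel. As $\varphi$ is unchanged by rescaling a column, $s(\iota')=s(\iota)$.

The moves $\iota\mapsto\iota'$ connect all injections $E\to[9]$, because the transpositions through one fixed element generate the symmetric group. Hence $s$ is constant, contradicting \eqref{e:flip}.
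\end{proof}

This completes the proof of Theorem \ref{t:open}.

\begin{remark}
In the undecided case $(4,8)$ there is at least no section commuting with permutations of the columns. Its value at the corank vector of $N_4$ would be fixed by $\tau$, which Lemma \ref{l:phi} forbids.
\end{remark}

\begin{thebibliography}{GRW17}
\bibitem[BPR16]{BPR} M. Baker, S. Payne and J. Rabinoff, \emph{Nonarchimedean geometry, tropicalization, and metrics on curves}, Algebr. Geom. 3 (2016).
\bibitem[Bry75]{Brylawski} T. Brylawski, \emph{An affine representation for transversal geometries}, Stud. Appl. Math. 54 (1975).
\bibitem[Car15]{Cartwright} D. Cartwright, \emph{Lifting matroid divisors on tropical curves}, arXiv:1502.03759.
\bibitem[CHW14]{CHW} M. A. Cueto, M. H\"abich and A. Werner, \emph{Faithful tropicalization of the Grassmannian of planes}, arXiv:1309.0450.
\bibitem[CL22]{CL} D. Corey and D. Luber, \emph{The Grassmannian of $3$-planes in $\mathbb C^8$ is sch\"on}, arXiv:2206.14993.
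\bibitem[Cor21]{Corey} D. Corey, \emph{Initial degenerations of Grassmannians}, Selecta Math. 27 (2021).
\bibitem[DP16]{DP} J. Draisma and E. Postinghel, \emph{Faithful tropicalisation and torus actions}, arXiv:1404.4715.
\bibitem[FO22]{FO} A. Fink and J. A. Olarte, \emph{Presentations of transversal valuated matroids}, arXiv:1903.08288.
\bibitem[FR15]{FR} A. Fink and F. Rinc\'on, \emph{Stiefel tropical linear spaces}, arXiv:1305.6329.
\bibitem[GRW16]{GRW1} W. Gubler, J. Rabinoff and A. Werner, \emph{Skeletons and tropicalizations}, arXiv:1404.7044.
\bibitem[GRW17]{GRW2} W. Gubler, J. Rabinoff and A. Werner, \emph{Tropical skeletons}, arXiv:1508.01179.
\bibitem[HMZ11]{HMZ} R. Hall, D. Mayhew and S. van Zwam, \emph{The excluded minors for near-regular matroids}, European J. Combin. 32 (2011).
\bibitem[Oxl11]{Oxley} J. Oxley, \emph{Matroid theory}, second edition, Oxford University Press, 2011.
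\end{thebibliography}

\end{document}
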